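\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Sahlqvist theory beyond regularity:\\ the exact hypotheses on the connectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Palmigiano, Sourabh and Zhao proved that inductive inequalities remain elementary and canonical when normal connectives are replaced by regular ones. We determine how far this hypothesis can be weakened. Fix a variety of lattices with monotone operations, and declare some connectives outer (Skeleton) and some inner (PIA). We ask when all the resulting inductive inequalities are canonical, also after further regular connectives are added. On a distributive base, this happens exactly when the inner connectives are multiplicative and each outer one is $n$-additive for some $n$, that is, weakly aggregative in the sense of Schotch and Jennings. If this condition holds, the inductive inequalities are also elementary. If it fails, some finite consistent set of them has no nontrivial complete model, so no other completion can repair the theorem. On arbitrary lattices, the exact condition on the outer connectives is Scott continuity of their extensions. We derive it from an explicit scheme of identities, and show that it is not equivalent to the validity of some identity from a fixed list.\\

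\noindent{\em Keywords:} non-normal modal logics, weak aggregation, canonicity, correspondence, inductive inequalities.\\
{\em Math. Subject Class.} 03B45, 03G10, 06B23, 06E25.
\end{abstract}

\section{Introduction}

\paragraph{Beyond regularity.}
A regular diamond preserves binary joins but need not preserve $\bot$. The main theorem of Palmigiano, Sourabh and Zhao \cite{PSZ} says that this loss of normality does no harm: on a distributive or intuitionistic base, all inductive inequalities in a regular signature are elementary and canonical. Many natural modalities are not even regular. Examples are the graded diamond ``at least $n$ successors satisfy $p$'', and the modalities of the weakly aggregative logics of Schotch and Jennings \cite{SJ,AB}, which are governed by
\begin{equation}\label{eq:SJ}
\Box p_0\wedge\dots\wedge\Box p_n\to\Box\bigvee_{i<j}(p_i\wedge p_j).
\end{equation}
For a monotone box, the case $n=1$ is regularity. We ask for the weakest assumption on the connectives under which the theorem of \cite{PSZ} survives.

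\paragraph{State-of-the-art Sahlqvist theory.}
Inductive formulas are due to Goranko and Vakarelov \cite{GV}. Conradie and Palmigiano removed distributivity: they proved correspondence for normal lattice expansions \cite{CP19}, and canonicity for lattices with normal connectives of any arity and unary regular ones \cite{CP20}.

Conditions weaker than additivity go back to Henkin \cite{He}, who showed that positive equations between $n$-additive Boolean operations are canonical. The use of Scott continuity for composing extensions comes from Gehrke and J\'onsson \cite{GJ}. The closest work to ours is Dahlqvist's thesis \cite[Chapter 2]{Da}. It studies $n$-additive maps on distributive lattices, and proves the canonicity of Sahlqvist identities on Boolean algebras built from $n$-additive or continuous operations. The idea of admitting such operations as outer connectives is therefore not ours. For arbitrary monotone modalities, Hansen \cite{Ha} proved canonicity for axioms whose antecedents apply the modality once, to variables, and \cite{CGPT} obtains two-sorted correspondents. All these results give sufficient conditions. We know of no earlier converse.

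\paragraph{Contributions and general organization.}
Section \ref{sec:setting} defines inductive inequalities for an arbitrary classification of arbitrary monotone connectives, and states our main result, Theorem \ref{thm:main}, which characterizes the classifications that yield a Sahlqvist theorem.

Part I proves canonicity, on arbitrary lattices. The argument builds on the methods of \cite{Jo,GM,SV,CP20}. Its new ingredient is an equational notion of \emph{degree}, which covers additive maps of all arities and agrees with $n$-additivity on distributive lattices. Part II proves elementarity and specializes it to Kripke frames with impossible worlds. Together, they contain the elementarity and canonicity theorem for the inductive inequalities of \cite{PSZ} and the canonicity theorem for those of \cite{CP20}. Part III shows that the hypotheses are necessary, and ends with applications.

\section{Monotone connectives and inductive inequalities}\label{sec:setting}
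This section fixes the algebraic setting and the syntactic class, and states the main theorem.

\subsection{Algebras and canonical extensions}
All lattices are bounded, and directed sets are nonempty. We write order-types as signs: $A^+=A$, and $A^-$ is the order dual of $A$. A \emph{signature} consists of two families $\mathcal F,\mathcal G$ of connectives, each with an arity $r\geq0$ and an order-type $(\varepsilon_1,\dots,\varepsilon_r)$. The connectives $\wedge,\vee$ belong to both families, and no others do. An \emph{algebra} is a lattice $A$ with a monotone map $\prod_iA^{\varepsilon_i}\to A$ for each connective. Nothing else is assumed.

Every lattice $L$ has a \emph{canonical extension} $L^\delta$, a complete lattice containing $L$ as a sublattice \cite{GH}. Meets of subsets of $L$ are called \emph{closed}, and joins \emph{open}. Every element of $L^\delta$ is a join of closed elements and a meet of open ones (\emph{denseness}). If $X,Y\subseteq L$ and $\bigwedge X\leq\bigvee Y$, the same holds for finite subsets of $X$ and $Y$ (\emph{compactness}). The construction commutes with finite products and order duals, and dualizing exchanges closed and open elements. In this context, $a,b$ range over $L$, $k$ over closed elements and $o$ over open ones. A monotone $f:L\to M$ has the extensions
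\[f^\sigma(u)=\bigvee_{k\leq u}\ \bigwedge_{a\geq k}f(a),\qquad f^\pi(u)=\bigwedge_{o\geq u}\ \bigvee_{a\leq o}f(a).\]
We use the following standard consequences of denseness and compactness.
\begin{itemize}
\item[(E1)] A closed element below a directed join of open elements is below one of them, and dually.
\item[(E2)] Finite joins of closed elements are closed. So the closed elements below $u$ form a directed set with join $u$.
\item[(E3)] Both extensions send the join of a directed $D\subseteq L$ to $\bigvee f[D]$, and dually. In particular, they send open elements to open elements and preserve directed joins of open elements.
\end{itemize}
The algebra $A^\delta$ interprets the members of $\mathcal F$ by $\sigma$-extensions and those of $\mathcal G$ by $\pi$-extensions. For $\wedge$ and $\vee$, both choices give the lattice operations. An inequality is \emph{canonical} over a variety $\V$ if it holds in $A^\delta$ whenever it holds in $A\in\V$.

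A \emph{node} is a signed connective $\nu=*h$, with $*\in\{+,-\}$. Its children carry the signs $*_i=*\varepsilon_i$, and we regard it as a monotone map
\[\nu:\textstyle\prod_iA^{*_i}\to A^*.\]
Thus a signed term $*s$ takes values in $A^*$, and \emph{all order-theoretic notions concerning signed terms and nodes refer to these signed orders}. For $f\in\mathcal F$ and $g\in\mathcal G$, the nodes $+f,-g$ are \emph{lower} and the nodes $-f,+g$ are \emph{upper}. In $A^\delta$, a lower node $\nu$ is interpreted by $\nu^\sigma$ and an upper one by $\nu^\pi$.

\subsection{Weak forms of additivity}
A map is (\emph{completely}) \emph{additive} if it preserves finite (arbitrary) nonempty joins, and (\emph{completely}) \emph{multiplicative} in the dual case. A map between complete lattices is \emph{continuous} if it preserves directed joins. For maps of several arguments, these and the following notions refer to the product lattice, unless coordinates are mentioned.

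Let $n\geq1$. Following \cite{He}, a monotone $f:L\to M$ is \emph{$n$-additive} if
\[f(a_0\vee\dots\vee a_n)\leq\bigvee_{i}f\Big(\bigvee_{j\neq i}a_j\Big).\]
By induction on $|X|$, this is equivalent to
\begin{equation}\label{eq:nadd}
f\big(\textstyle\bigvee X\big)=\bigvee\{f(\bigvee X_0): X_0\subseteq X,\ |X_0|\leq n\}
\end{equation}
for all finite $X$. If \eqref{eq:nadd} holds for all $X$, then $f$ is \emph{completely $n$-additive}. We also consider the inequality
\begin{equation}\tag{$K_n$}
f(\ell_n(e_0,\dots,e_n))\leq\bigvee_if(e_i),\qquad\text{where }\ \ell_n(\bar e)=\bigwedge_{j=1}^n\Big(\bigwedge_{i<j}e_i\vee\bigwedge_{i\geq j}e_i\Big).
\end{equation}
In distributive lattices, $\ell_n(\bar e)=\bigwedge_{i<j}(e_i\vee e_j)$, so there $(K_n)$ is the order dual of \eqref{eq:SJ}.

\begin{definition}
Let $b\in L$. The only \emph{$0$-cover} of $b$ is $\{\bot\}$. If $b\leq y_1\vee\dots\vee y_m$ with $m\geq1$, and $Y_1,\dots,Y_m$ are $j$-covers of $b$, then $\{y_l\vee z: l\leq m,\ z\in Y_l\}$ is a \emph{$(j+1)$-cover} of $b$. A monotone $f$ has \emph{degree at most $n$} if $f(b)\leq\bigvee f[Y]$ for every $b$ and every $n$-cover $Y$ of $b$.
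\end{definition}
This is a scheme of identities, one for each shape of cover. A cover of $b$ is also a cover of every smaller element.

\begin{lemma}\label{lem:degree}
Let $f:L\to M$ be monotone.
\begin{enumerate}
\item If $f$ has degree at most $n$ or satisfies $(K_n)$, then $f$ is $n$-additive.
\item If $L$ is distributive, these three conditions are equivalent.
\item If $L=L_1\times\dots\times L_r$ and $f$ is additive in each coordinate, then $f$ has degree at most $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The joins $a_{i_1}\vee\dots\vee a_{i_n}$ form an $n$-cover of $a_0\vee\dots\vee a_n$. Also, $a_0\vee\dots\vee a_n\leq\ell_n(\bar e)$ for $e_i=\bigvee_{j\neq i}a_j$.

2. Let $f$ be $n$-additive. We have $\ell_n(\bar e)=\bigvee_ia_i$ for $a_i=\bigwedge_{j\neq i}e_j$, and $\bigvee_{j\neq i}a_j\leq e_i$. This gives $(K_n)$. Given an $n$-cover $Y$ of $b$, pass to the finite sublattice generated by $b$, $\bot$ and the elements used in building $Y$. There $b$ is a join of join-prime elements. By induction on $j$, any $j$ or fewer of them lie below a single member of a given $j$-cover. Now apply \eqref{eq:nadd}.

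3. We claim that for all $j\leq r$, all $x\in L$ and all $j$-covers $Y$ of $b$,
\[f(b_1,\dots,b_j,x_{j+1},\dots,x_r)\leq\bigvee_{y\in Y}f(x\vee y).\]
The case $j=0$ is trivial. For the step, let $b\leq y_1\vee\dots\vee y_m$. Use additivity to replace $b_{j+1}$ by the $(j+1)$-th coordinates of the $y_l$, and apply the induction hypothesis to $x\vee y_l$ and $Y_l$. Finally, take $j=r$ and $x=\bot$.
\end{proof}

\subsection{Tables and inductive inequalities}
A \emph{table} $T$ consists of a set of lower nodes, its \emph{Skeleton nodes}, and a set of \emph{PIA entries} $(\nu,C)$, where $\nu$ is an upper node and $C$ is a set of its coordinates. Every table contains the Skeleton nodes $+\vee,-\wedge$ and the entries $(+\wedge,\{1,2\})$, $(-\vee,\{1,2\})$. For an entry we write $\nu(\bar x,\bar y)$, where $\bar x$ collects the coordinates in $C$. The entry is (completely) \emph{multiplicative} if every map $\nu(\cdot,\bar y)$ is.

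\begin{definition}\label{def:ind}
Fix an ordered list of variables $p_1,\dots,p_m$ and a sign $\varepsilon(p_i)$ for each. A leaf $*p_i$ is \emph{critical} if $*=\varepsilon(p_i)$. A signed term is \emph{inert} if it has no critical leaf. The \emph{PIA terms} are:
\begin{itemize}
\item the inert terms and the critical leaves;
\item the terms $\nu(\bar\beta,\bar\gamma)$, where $(\nu,C)$ is a PIA entry, the $\bar\beta$ are PIA, the \emph{side terms} $\bar\gamma$ are inert, and each variable in $\bar\gamma$ strictly precedes each variable with a critical leaf in $\bar\beta$.
\end{itemize}
The \emph{inductive terms} are:
\begin{itemize}
\item the PIA terms;
\item the terms $\nu(\bar\beta)$, where $\nu$ is any lower node and the $\bar\beta$ are PIA;
\item the terms $\nu(\bar\alpha)$, where $\nu$ is a Skeleton node and the $\bar\alpha$ are inductive.
\end{itemize}
An inequality $s\leq t$ is \emph{inductive} if $+s$ and $-t$ are inductive for some common ordering and $\varepsilon$.
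\end{definition}

The inductive inequalities of \cite{PSZ} and \cite{CP20} are inductive in this sense. Take the Skeleton nodes listed there, take $C$ to be all coordinates for an SMP or SRA node and a single coordinate for an SRR node, and extend the dependency order to a linear one. Definition \ref{def:ind} also admits polyadic regular connectives in PIA terms, and one unrestricted lower node on each branch, as in \cite{Ha}.

A \emph{regular expansion} of a variety $\V$ and a table $T$ adds finitely many fresh connectives, subject only to the requirement that their lower nodes be additive in each coordinate. These lower nodes become Skeleton nodes, and their upper nodes $\nu$ give PIA entries $(\nu,\{i\})$. Constants are allowed. We keep the name $\V$ for the expanded variety.

\begin{theorem}\label{thm:main}
Let $\V$ be a variety of algebras and $T$ a table. Consider the following statements.
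\begin{itemize}
\item[(a)] In every regular expansion, every inductive inequality is canonical over $\V$.
\item[(b)] Throughout $\V$, the PIA entries are multiplicative and the $\sigma$-extensions of the Skeleton nodes are continuous.
\item[(c)] In every regular expansion, every finite set of inductive inequalities with a nontrivial model in $\V$ has a nontrivial complete model (in $\V$ or not).
\item[(d)] The PIA entries are multiplicative throughout $\V$, and for each Skeleton node there is an $n$ such that it is $n$-additive throughout $\V$.
\end{itemize}
Then $(a)\Leftrightarrow(b)\Rightarrow(c)\Rightarrow(d)$, and if the members of $\V$ are distributive, all four statements are equivalent. Moreover, under (b), every inductive inequality is elementary, in the sense of Theorem \ref{thm:elem}, on a class of frames whose algebras include all $A^\delta$ with $A\in\V$.
\end{theorem}
The proof is assembled in Subsection \ref{ssec:proof}.

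\section*{Part I: Canonicity}

\section{Continuity properties}
We first show that the two hypotheses on the connectives pass, in a strong form, to the extensions.

Observe that $f^\sigma$ is continuous if and only if the following holds:
\begin{itemize}
\item[$(\dagger)$] if $K$ is a directed set of closed elements, $k\leq\bigvee K$, and $f^\sigma(k')\leq o$ for all $k'\in K$, then $f^\sigma(k)\leq o$.
\end{itemize}
For the `if' direction, given a directed set $D$, let $K$ consist of the closed elements below members of $D$.

\begin{lemma}\label{lem:cont}
Let $f:L\to M$ be monotone.
\begin{enumerate}
\item If $f$ has degree at most $n$, then $f^\sigma$ is continuous.
\item If $f$ is $n$-additive and $f^\sigma$ is continuous, then $f^\sigma$ is completely $n$-additive.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $K,k,o$ be as in $(\dagger)$, and put $N=\{a\in L:f(a)\leq o\}$. This is a down-set, and by compactness it contains an element above each $k'\in K$. We prove by induction on $j$:
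\begin{quote}
for each $k'\in K$ there are $a\geq k'$, $b\geq k$ and a $j$-cover $Y$ of $b$ such that $a\vee y\in N$ for all $y\in Y$.
\end{quote}
For $j=0$, take $a\in N$ and $b=\top$. For the step, fix $k'$, and consider all triples $(a,b,Y)$ provided for $j$ by members of $K$ above $k'$. The join of their first components is above $\bigvee K$, hence above $k$. By compactness, there are such triples $(a_l,b_l,Y_l)$, $1\leq l\leq m$, with $k\leq a_1\vee\dots\vee a_m$. Put
\[a=\bigwedge_la_l,\qquad b=\Big(\bigvee_la_l\Big)\wedge\bigwedge_lb_l,\qquad Y=\{a_l\vee z:l\leq m,\ z\in Y_l\}.\]
Then $a\geq k'$, $b\geq k$, $Y$ is a $(j+1)$-cover of $b$, and $a\vee y=y\in N$ for all $y\in Y$. This completes the induction. For $j=n$ we obtain $f^\sigma(k)\leq f(b)\leq\bigvee f[Y]\leq o$.

2. By denseness and continuity, it suffices to prove \eqref{eq:nadd} for a finite set of closed elements $k_1,\dots,k_m$. Let $o$ be above its right-hand side. For each set $J$ of at most $n$ indices, there is $a_J\geq\bigvee_{j\in J}k_j$ with $f(a_J)\leq o$. Put $a_j=\bigwedge_{J\ni j}a_J$. Then $a_j\geq k_j$ and $\bigvee_{j\in J}a_j\leq a_J$. By $n$-additivity, $f^\sigma(\bigvee_jk_j)\leq f(\bigvee_ja_j)\leq o$.
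\end{proof}

For a map $g(u,v)$ between complete lattices, put $g^\flat(z,v)=\bigwedge\{u:z\leq g(u,v)\}$. If $g$ is completely multiplicative in $u$, then
\begin{equation}\label{eq:res}
z\leq g(u,v)\quad\text{implies}\quad g^\flat(z,v)\leq u\ \text{ and }\ z\leq g(g^\flat(z,v),v).
\end{equation}

\begin{lemma}\label{lem:res}
Let $g:L\times L'\to M$ be monotone, and multiplicative in its first argument. Then $g^\pi$ is completely multiplicative in that argument, and $(g^\pi)^\flat(k,o)$ is closed for all closed $k$ and open $o$.
\end{lemma}
\begin{proof}
The set $F=\{a\in L:k\leq g(a,b)\text{ for some }b\leq o\}$ is empty or a filter. By (E3) and compactness,
\[k\leq g^\pi(u,o)\quad\text{iff}\quad F\neq\varnothing\ \text{ and }\ \textstyle\bigwedge F\leq u\]
for open $u$. The equivalence extends to all $u$, since $g^\pi(u,o)=\bigwedge_{o'\geq u}g^\pi(o',o)$. So $(g^\pi)^\flat(k,o)=\bigwedge F$, and by denseness $g^\pi(\cdot,o)$ is completely multiplicative. Finally, $g^\pi(u,v)=\bigwedge_{o\geq v}g^\pi(u,o)$ for every $v$.
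\end{proof}

\section{Canonicity of inductive inequalities}
Throughout this section, the ordering of the variables and $\varepsilon$ are fixed. A valuation is a tuple $\bar u$, with $u_i$ in the lattice carrying the sign $\varepsilon(p_i)$. Signed terms are then monotone in their critical leaves and antitone in the others. We write $\bar u[w/i]$ for the result of replacing $u_i$ by $w$.

\subsection{Minimal valuations}
Work in a complete algebra in which the PIA entries are completely multiplicative. We consider finite \emph{systems}
\begin{equation}\label{eq:system}
z_j\leq\beta_j(\bar p)\qquad(1\leq j\leq l),
\end{equation}
where the $z_j$ are elements and the $\beta_j$ are PIA terms. For a PIA term $\beta$, an element $z$ and a tuple $\bar v=(v_1,\dots,v_{i-1})$, define $\mu_i^\beta(z,\bar v)$ as follows.
\begin{itemize}
\item If $p_i$ has no critical leaf in $\beta$, it is $\bot$.
\item If $\beta$ is the critical leaf $p_i$, it is $z$.
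\item Otherwise $\beta=\nu(\bar\beta',\bar\gamma)$, where $\bar\gamma$ involves only $p_1,\dots,p_{i-1}$. With $\bar z'=\nu^\flat(z,\bar\gamma(\bar v))$, it is $\bigvee_{c\in C}\mu_i^{\beta'_c}(z'_c,\bar v)$.
\end{itemize}
The \emph{minimal valuation} $\bar m=\bar m(\bar z)$ of \eqref{eq:system} is given by $m_i=\bigvee_j\mu_i^{\beta_j}(z_j,m_1,\dots,m_{i-1})$.

\begin{lemma}\label{lem:min}
If \eqref{eq:system} has a solution, then $\bar m$ is a solution.
\end{lemma}
\begin{proof}
Suppose that $z\leq\beta(\bar u)$, and put $\mu=\mu_i^\beta(z,u_1,\dots,u_{i-1})$. We claim that $\mu\leq u_i$, and that $z\leq\beta(\bar u[w/i])$ whenever $\mu\leq w\leq u_i$. In the first case of the definition, $\beta$ is antitone in $u_i$. The second case is trivial. In the third, \eqref{eq:res} gives $\bar z'\leq\bar\beta'(\bar u)$. By induction, $\mu\leq u_i$ and $\bar z'\leq\bar\beta'(\bar u[w/i])$. Since $p_i$ does not occur in $\bar\gamma$, \eqref{eq:res} gives $z\leq\nu(\bar z',\bar\gamma(\bar u))\leq\beta(\bar u[w/i])$.

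By the claim, in any solution we may successively replace $u_1$ by $m_1$, $u_2$ by $m_2$, and so on.
\end{proof}

\begin{lemma}\label{lem:solve}
Let the PIA entries be multiplicative in $A$, and let the $z_j$ be closed. If \eqref{eq:system} has a solution in $A^\delta$, then it has one in $A$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:res} and \ref{lem:min}, $\bar m$ is a solution. Each $m_i$ is closed, by induction on $i$. Indeed, non-critical leaves in $p_1,\dots,p_{i-1}$ have open values, so by (E3) the side terms used in computing $m_i$ have open values. Then all elements $z'_c$ are closed by Lemma \ref{lem:res}, and $m_i$ is closed by (E2).

We now move the values into $A$, from the last to the first. Let $\bar u$ be a solution in which $u_1,\dots,u_i$ are closed and the later values lie in $A$. Say that something holds \emph{for small $a$} if it holds for all elements $a\geq u_i$ of $A$ below some such element. It suffices to prove, by induction on the PIA term $\beta$, that
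\[k\leq\beta(\bar u)\quad\text{implies}\quad k\leq\beta(\bar u[a/i])\text{ for small }a.\]

Suppose that none of $p_1,\dots,p_i$ has a critical leaf in $\beta$. Then all leaves have open values, and $\beta$ is antitone in $u_i$. By (E3), $\beta(\bar u)$ is the directed join of the open elements $\beta(\bar u[a/i])$ with $a\geq u_i$. So (E1) applies.

If $\beta$ is a critical leaf, the claim holds because $a\geq u_i$.

In the remaining case, $\beta=\nu(\bar\beta',\bar\gamma)$, and $\bar\gamma$ involves only $p_1,\dots,p_{i-1}$. So $\bar\gamma(\bar u)$ is open and does not depend on $u_i$. The tuple $\bar k'=\nu^\flat(k,\bar\gamma(\bar u))$ is closed and lies below $\bar\beta'(\bar u)$. By induction, $\bar k'\leq\bar\beta'(\bar u[a/i])$ for small $a$. For these $a$, \eqref{eq:res} gives $k\leq\nu(\bar k',\bar\gamma(\bar u))\leq\beta(\bar u[a/i])$.
\end{proof}

\subsection{The canonicity theorem}
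If $s\leq t$ is inductive, we can write
\begin{equation}\label{eq:dec}
+s=S(\beta_1,\dots,\beta_l),\qquad -t=S'(\beta_1,\dots,\beta_l).
\end{equation}
Here the $\beta_j$ are PIA terms, and each placeholder occurs only once in $S$ and $S'$ together. All nodes of $S$ and $S'$ are lower, and those which are not Skeleton nodes have only placeholders as children. Inequalities between values of $S$ and $S'$ are read in the original order of the algebra.

\begin{theorem}\label{thm:can}
Suppose that in $A$ the PIA entries are multiplicative and the Skeleton nodes have continuous $\sigma$-extensions. Then every inductive inequality valid in $A$ is valid in $A^\delta$.
\end{theorem}
\begin{proof}
In $A^\delta$ we have $S(\bar v)=\bigvee\{S(\bar k):\bar k\leq\bar v\text{ closed}\}$, by induction on $S$. For a placeholder this is denseness. For a lower node applied to placeholders it is the definition of the $\sigma$-extension. For a Skeleton node it follows from (E2) and continuity. The same holds for $S'$, in the dual order.

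So, to prove $s(\bar u)\leq t(\bar u)$, it suffices to prove $S(\bar k)\leq S'(\bar k)$ for all closed $k_j\leq\beta_j(\bar u)$. Lemma \ref{lem:solve} gives $\bar a$ in $A$ with $k_j\leq\beta_j(\bar a)$ for all $j$. Hence $S(\bar k)\leq s(\bar a)\leq t(\bar a)\leq S'(\bar k)$.
\end{proof}

\section*{Part II: Correspondence}

\section{Elementarity of inductive inequalities}
We prove correspondence for a general notion of frame, and then specialize it to Kripke frames.

\subsection{Frames}
A \emph{base} of a complete algebra is a subset $G\ni\bot,\top$ which is join-dense and meet-dense, and such that every lower node satisfies
\begin{equation}\label{eq:base}
\nu(\bar u)=\bigvee\{\nu(\bar g):\bar g\in G^r,\ \bar g\leq\bar u\}.
\end{equation}
The associated \emph{frame} is the first-order structure on $G$ with the lattice order and the relations $R_\nu(\bar g,g)\Leftrightarrow\nu(\bar g)\leq g$, for $\nu$ lower. For example, the closed and open elements form a base of $A^\delta$. The next theorem holds for every base, however small.

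\begin{theorem}\label{thm:elem}
For every inductive inequality $s\leq t$ and every $n\geq1$, one can compute a first-order sentence $\varphi$ with the following property. Consider any complete algebra in which the Skeleton nodes used in $s\leq t$ are completely $n$-additive and the PIA entries used are completely multiplicative, and any base $G$ of it. Then the algebra validates $s\leq t$ if and only if the frame satisfies $\varphi$.
\end{theorem}
\begin{proof}
Write $s,t$ as in \eqref{eq:dec}. Call an element \emph{$N$-small} if it is a join of at most $N$ elements of $G$, in the relevant signed order. If $S$ has depth at most $d$ and $N=n^d$, then
\[S(\bar v)=\bigvee\{S(\bar z):\bar z\leq\bar v,\ \text{each }z_j\text{ is $N$-small}\}.\]
This follows by induction on $S$. For placeholders use density, and for lower nodes applied to placeholders use \eqref{eq:base}. If $S=\nu(S_1,\dots,S_r)$ with $\nu$ a Skeleton node, the argument of $\nu$ is the join of the tuples $(S_i(\bar z))_i$ with $n^{d-1}$-small $\bar z\leq\bar v$. By complete $n$-additivity, we need only join $n$ of these tuples at a time. Such a join lies below $(S_i(\bar z^1\vee\dots\vee\bar z^n))_i$, and $\bar z^1\vee\dots\vee\bar z^n$ is $N$-small.

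Choose $N$ that works for both $S$ and $S'$. Then $s\leq t$ is valid iff $S(\bar z)\leq S'(\bar z)$ for all $N$-small $\bar z$ for which \eqref{eq:system} is solvable. By Lemma \ref{lem:min}, this says that for all $N$-small $\bar z$,
\begin{equation}\label{eq:pure}
\text{if }z_j\leq\beta_j(\bar m(\bar z))\text{ for all }j,\text{ then }S(\bar z)\leq S'(\bar z).
\end{equation}

It remains to express \eqref{eq:pure} on the frame. Call an element $u$, depending on parameters from $G$, \emph{definable} if the relation $g\leq u$ is expressed by a first-order formula independent of the frame. By density, it is equivalent to require this of $u\leq g$, and inequalities between definable elements are first-order. The parameters are definable, as are $\bot$ and $\top$. Definability is preserved by all connectives, because by \eqref{eq:base}, $\nu(\bar u)\leq g$ iff $R_\nu(\bar g,g)$ for all $\bar g\leq\bar u$. It is also preserved by the coordinates of $\nu^\flat$, because by density
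\[\nu^\flat(z,\bar v)=\bigwedge\{\bar g\in G^C:z\leq\nu(\bar g,\bar v)\}.\]
So all elements in \eqref{eq:pure} are definable from the $lN$ elements of $G$ that generate $\bar z$. Quantifying over these gives $\varphi$.
\end{proof}

\subsection{Kripke frames with impossible worlds}
Let $W$ be a poset. We identify the order dual of its lattice of up-sets with its lattice of down-sets, by complementation. A \emph{Kripke $n$-frame} on $W$ has a relation $R_h$ for each connective $h\neq\wedge,\vee$. It relates worlds to tuples $\bar E=(E_1,\dots,E_r)$ of sets of worlds with $\sum_i|E_i|\leq n$, and it interprets the lower node $\nu$ of $h$ by
\[\nu(X_1,\dots,X_r)=\{w:wR_h\bar E\text{ for some }\bar E\text{ with }E_i\subseteq X_i\text{ for all }i\}.\]
Each set $\{w:wR_h\bar E\}$ is required to be an up-set if $\nu$ is positive and a down-set if $\nu$ is negative. Listing the elements of the $E_i$ makes this an ordinary first-order structure. The worlds related to $(\varnothing,\dots,\varnothing)$ are the \emph{impossible} ones for $h$. For $n=1$ and a unary diamond, this is the semantics of \cite{PSZ}.

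In the resulting complex algebra, these lower nodes are completely $n$-additive, and those of $\wedge,\vee$ are completely $2$-additive. The up-sets generated by at most $n$ worlds, together with the complements of the down-sets generated by at most $n$ worlds, form a base. Its frame is first-order interpretable in the Kripke $n$-frame, uniformly. So Theorem \ref{thm:elem} yields correspondents that quantify over worlds only.

\begin{cor}\label{cor:kripke}
Let $\V$ be the variety of distributive algebras defined by the $n$-additivity of the lower nodes of all connectives other than $\wedge,\vee$, the multiplicativity of the PIA entries, and a set $\Gamma$ of inductive inequalities. Then $\V$ is closed under canonical extensions, and its logic is strongly complete for a class of Kripke $n$-frames defined by first-order sentences.
\end{cor}
\begin{proof}
Closure follows from Lemmas \ref{lem:degree}, \ref{lem:cont} and \ref{lem:res} and Theorem \ref{thm:can}. For distributive $A$, the lattice $A^\delta$ consists of the up-sets of the poset of prime filters \cite{GJ}. Put $wR_h\bar E$ iff $w\in\nu(\bar X)$, where $X_i$ is the up-set or down-set generated by $E_i$. By complete $n$-additivity, $A^\delta$ is the complex algebra of this frame. Applied to the Lindenbaum algebra, this gives strong completeness for the frames whose complex algebras lie in $\V$.

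To see that this class is first-order definable, enlarge the table so that all lower nodes are Skeleton nodes. The multiplicativity of an entry $(\nu,C)$ is expressed by
\[\nu'(\bar p\vee\bar q,\bar r)\leq\nu'(\bar p,\bar r)\vee\nu'(\bar q,\bar r),\]
where $\nu'$ is $\nu$ with the opposite sign. With all leaves on the left critical, this inequality is inductive and uses no PIA entry, so it has a first-order correspondent. When it holds, the entry is completely multiplicative, since $\nu'$ is continuous. Theorem \ref{thm:elem} then applies to $\Gamma$.
\end{proof}
Heyting and Boolean bases are included. Take ${\to}\in\mathcal G$ with its usual entry $(+{\to},\{2\})$; the axioms $p\wedge(p\to q)\leq q$, $q\leq p\to(p\wedge q)$ and $\top\leq p\vee(p\to\bot)$ are inductive.

\section*{Part III: Necessity and applications}

\section{Necessity of the hypotheses}
In this section we interpret fresh connectives on suitable members $B$ of $\V$, using the following conventions.

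Let $L=\prod_iB^{*_i}$. An $L$-valued term is a tuple of terms with signs $*_i$. Joins in $L$ are computed by the Skeleton nodes $+\vee,-\wedge$, and meets by the PIA nodes $+\wedge,-\vee$. An inequality $\alpha\leq\alpha'$ in $L$ stands for a finite set of ordinary inequalities, in which $\alpha$ keeps its signs and $\alpha'$ receives the opposite ones. An additive map $B^*\to L$ interprets a tuple of fresh unary connectives whose nodes are Skeleton nodes, and whose opposite nodes are PIA entries. For a multiplicative map, the roles are exchanged.

\subsection{Inductive axioms without complete models}
Consistent logics without frames go back to Thomason \cite{Th}. Our construction rests on the Knaster--Tarski theorem \cite{Ta}: every monotone self-map of a complete lattice has a fixed point. The axioms will say that a certain monotone connective has none.

\begin{theorem}\label{thm:incomplete}
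Suppose that some PIA entry is not multiplicative throughout $\V$, or that for some Skeleton node, none of the inequalities $(K_n)$ holds throughout $\V$. Then, in a regular expansion, some finite set of inductive inequalities has a nontrivial model in $\V$ but no nontrivial complete model.
\end{theorem}
\begin{proof}
Let $P=\mathbb Q\cap[0,1]$ and $\tau(r)=(r+1)/(r+2)$. The map $\tau:P\to P$ is monotone and has no fixed point, since $r^2+r-1$ has no rational root.

In each of the two cases below we choose a nontrivial $A\in\V$. Let $B$ consist of the functions $(0,1]\to A$ which are constant on the pieces of a finite partition into intervals $(r,s]$ with $r,s\in P$. As a subalgebra of a power of $A$, it belongs to $\V$. We identify $A$ with the constant functions. Write $[a,r,b]$ for the function equal to $a$ on $(0,r]$ and to $b$ on $(r,1]$. For $x\in B$, let $\fl x$ be the largest $r\in P$ such that $x=\top$ on $(0,r]$.

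The map $\fl\cdot$ is multiplicative, and $P$ is a chain. So, for any lattice $L$, a monotone function of $\fl x$ is a multiplicative map $B\to L$, and an antitone function of $\fl x$ is an additive map $B^-\to L$. In particular,
\[\mathsf t(x)=[\top,\tau(\fl x),\bot]\]
is multiplicative, and $\fl{\mathsf t(x)}\neq\fl x$ for all $x$. Let $x\circ y$ be $\bot$ if $x=\bot$ or $y=\bot$, and $\top$ otherwise. This operation is additive in each coordinate.

We shall find a term $U(p,q)$ and a finite set $\Gamma_0$ of inductive inequalities valid in $B$ such that:
\begin{itemize}
\item[(i)] every model of $\Gamma_0$ satisfies $U(x,x)=\top$ for all $x$;
\item[(ii)] in $B$, if $\fl x<\fl y$, then $U(x,y)=\bot$;
\item[(iii)] $+U(p,\mathsf t(p))$ and $+U(\mathsf t(p),p)$ are inductive for $\varepsilon(p)=+$.
\end{itemize}
Granting this, add to $\Gamma_0$ the inequalities
\[\top\leq\top\circ\top,\qquad U(p,\mathsf t(p))\circ U(\mathsf t(p),p)\leq\bot.\]
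They are inductive by (iii), and they hold in $B$ by (ii). In a complete model, $\mathsf t$ has a fixed point $x$, and (i) gives $\top\leq U(x,x)\circ U(x,x)\leq\bot$. So that model is trivial.

\medskip\noindent\emph{Case 1: a Skeleton node $\nu$, of sign $*$, satisfies no $(K_n)$ throughout $\V$.}
For each $n\geq1$, choose $A_n\in\V$ and tuples $e^n_0,\dots,e^n_n$ in the domain of $\nu$ on $A_n$ which refute $(K_n)$. Let $A=\prod_nA_n$ and $b=(\ell_n(\bar e^n))_n$. Let $I$ be the ideal of those $y\in A^*$ such that $y_n\leq\bigvee_i\nu(e^n_i)$ for all but finitely many $n$. Then $\nu(b)\notin I$.

For $r\in P$, put $j_n(r)=\max(1,\lceil nr\rceil)$, and define $\phi(r),\psi(r)$ in the domain of $\nu$ on $A$ by
\[\phi(r)_n=\bigwedge_{i\geq j_n(r)}e^n_i,\qquad\psi(r)_n=\bigwedge_{i<j_n(r)}e^n_i.\]
Then $\phi$ is monotone, $\psi$ is antitone, and $b\leq\phi(r)\vee\psi(r)$. If $r<s$, then for large $n$ we have $j_n(r)<j_n(s)$, and so $\phi(r)_n\vee\psi(s)_n\leq e^n_{j_n(r)}$. Hence
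\begin{equation}\label{eq:gap}
r<s\quad\text{implies}\quad\nu(\phi(r)\vee\psi(s))\in I.
\end{equation}
Put $\mathsf u(x)=\phi(\fl x)$ and $\mathsf v(x)=\psi(\fl x)$. Define the additive map $\mathsf r:B^*\to B$ by $\mathsf r(y)=\bot$ if all values of $y$ lie in $I$, and $\mathsf r(y)=\top$ otherwise. With constants naming $b$, let
\[U(p,q)=\mathsf r\,\nu(\mathsf u(p)\vee\mathsf v(q)),\qquad\Gamma_0=\{\,b\leq\mathsf u(p)\vee\mathsf v(p),\quad\top\leq\mathsf r\,\nu(b)\,\}.\]
The inequalities in $\Gamma_0$ hold in $B$. The first is inductive for $\varepsilon(p)=+$: on its right-hand side $\mathsf u(p)$ is inert, while the nodes of $\vee$ and $\mathsf v$ are PIA entries. The second has no variables. Property (i) follows by monotonicity, and (ii) by \eqref{eq:gap}. For (iii), note that $\mathsf r$, $\nu$ and $\vee$ are Skeleton nodes, $\mathsf u(p)$ and $\mathsf u(\mathsf t(p))$ are PIA, and $\mathsf v(p)$ and $\mathsf v(\mathsf t(p))$ are inert.

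\medskip\noindent\emph{Case 2: an entry $(\nu,C)$, of sign $*$, is not multiplicative in some $A\in\V$.}
Fill the coordinates outside $C$ with suitable constants. This gives a map $g$ and tuples $a,b$ such that
\[d:=g(a)\wedge g(b)\nleq g(a\wedge b).\]
Define maps from $B$ to the domain of $g$, and to $B^*$, by
\[\mathsf u(x)=[\top,\fl x,a],\quad\mathsf v(x)=[b,\fl x,\top],\quad\mathsf u'(x)=[d,\fl x,\bot],\quad\mathsf v'(x)=[\bot,\fl x,d].\]
Here $\mathsf u,\mathsf u'$ are monotone in $\fl x$, and $\mathsf v,\mathsf v'$ are antitone. Define the multiplicative map $\mathsf r:B^*\to B$ by $\mathsf r(y)=\top$ if $d\leq y$, and $\mathsf r(y)=\bot$ otherwise. Let $U(p,q)=\mathsf r\,g(\mathsf u(p)\wedge\mathsf v(q))$, and let $\Gamma_0$ consist of
\[d\leq\mathsf u'(p)\vee\mathsf v'(p),\qquad\mathsf u'(p)\vee\mathsf v'(q)\leq g(\mathsf u(p)\wedge\mathsf v(q)),\qquad\top\leq\mathsf r(d).\]
The first and third clearly hold in $B$. The second holds because $\mathsf u(x)\wedge\mathsf v(y)$ is above $b$ on $(0,\fl x]$ and above $a$ on $(\fl y,1]$, while elsewhere the left-hand side is $\bot$.

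The first inequality is inductive as in Case 1. The second is inductive for $\varepsilon(p)=+$ and $\varepsilon(q)=-$: its right-hand side is inert, $\mathsf u'(p)$ is PIA, and $\vee$ and $\mathsf v'$ are Skeleton nodes. Chaining the three inequalities gives (i). If $\fl x<\fl y$, then $\mathsf u(x)\wedge\mathsf v(y)$ equals $a\wedge b$ on $(\fl x,\fl y]$, which gives (ii). Finally, both terms in (iii) are PIA, since the side terms of $\nu$ are constants.
\end{proof}

\subsection{Continuity is necessary}
\begin{prop}\label{prop:nec}
If (a) of Theorem \ref{thm:main} holds and a Skeleton node $\nu$ is $n$-additive in $A\in\V$, then $\nu^\sigma$ is continuous on $A^\delta$.
\end{prop}
\begin{proof}
We may assume that $A$ is nontrivial. Write $\nu:L\to A^*$, and let $K,k,o$ be as in $(\dagger)$.

Let $\mathcal C$ be the Boolean algebra of subsets of $L$ generated by the principal down-sets. Every $X\in\mathcal C$ is a finite union of sets ${\downarrow}a\setminus({\downarrow}a_1\cup\dots\cup{\downarrow}a_m)$, each of which is empty or has greatest element $a$. So $\bigvee X$ exists in $L$. Let $B\in\V$ be the algebra of functions $L\to A$ with finite range and with fibres in $\mathcal C$. Let $L_B\supseteq L$ be the domain of $\nu$ on $B$, and put $\operatorname{supp}x=\{a:x(a)\neq\bot\}$. We define additive maps $\mathsf d:B\to L_B$ and $\mathsf r:B^*\to B$ by
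\[\mathsf d(x)=\bigvee\operatorname{supp}x,\qquad\mathsf r(y)=\begin{cases}\bot&\text{if all values of $y$ are below $o$,}\\ \top&\text{otherwise.}\end{cases}\]

The map $\theta:\mathcal C\to\{\bot,\top\}$ given by $\theta(X)=\mathsf r\,\nu(\bigvee X)$ is $n$-additive. We represent it as the diagonal of an $n$-ary map, as is usual for weakly additive maps (cf.\ \cite{Ur}). Since $\mathcal C$ is distributive, $\theta^\sigma$ is completely $n$-additive by Lemmas \ref{lem:degree} and \ref{lem:cont}. View $\mathcal C^\delta$ as a powerset, and put
\[\kappa(x_1,\dots,x_n)=\bigvee\{\theta^\sigma(Y_1\cup\dots\cup Y_n):Y_i\in\mathcal C^\delta,\ Y_i\subseteq\operatorname{supp}x_i,\ |Y_i|\leq1\}.\]
Then $\kappa$ is an operation on $B$, additive in each coordinate, and $\kappa(x,\dots,x)=\mathsf r\,\nu(\mathsf d(x))$. The inequality
\begin{equation}\label{eq:diag}
\mathsf r\,\nu(\mathsf d(p))\leq\kappa(p,\dots,p)
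\end{equation}
is inductive for $\varepsilon(p)=+$, so by (a) it holds in $B^\delta$.

Let $\chi_a\in B$ be the characteristic function of ${\downarrow}a$, so that $\mathsf d(\chi_a)=a$. For a closed $c\in L^\delta$, put
\[\hat c=\bigwedge\{\chi_a:c\leq a\in L\}\in B^\delta,\qquad\tilde c=\bigwedge\{a:c\leq a\in L\}\in L_B^\delta.\]
Both depend monotonically on $c$, and $\mathsf d(\hat c)=\tilde c$ by (E3). Let $u=\bigvee_{c\in K}\hat c$.

Each $c\in K$ lies below some $a$ with $\nu(a)\leq o$, so $\kappa(\hat c,\dots,\hat c)\leq\kappa(\chi_a,\dots,\chi_a)=\bot$. Since $\kappa^\sigma$ is continuous by Lemmas \ref{lem:degree} and \ref{lem:cont}, we get $\kappa(u,\dots,u)=\bot$. By \eqref{eq:diag}, $\mathsf r\,\nu(\mathsf d(u))=\bot$.

Next, $\tilde k\leq\bigvee_{c\in K}\tilde c\leq\mathsf d(u)$. To see the first inequality, let $o'\in L_B^\delta$ be open and above all $\tilde c$ with $c\in K$. By compactness, the ideal $J=\{a\in L:a\leq o'\}$ has an element above each $c\in K$. So $k\leq\bigvee J$ in $L^\delta$. Hence $k\leq a$ for some $a\in J$, and $\tilde k\leq a\leq o'$.

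It follows by (E3) that $\bigwedge_{a\geq k}\mathsf r\,\nu(a)=\mathsf r\,\nu(\tilde k)=\bot$. So $\nu(a)\leq o$ for some $a\geq k$, and $\nu^\sigma(k)\leq o$.
\end{proof}

\subsection{Proof of the main theorem}\label{ssec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:degree}(3) and \ref{lem:cont}, (b) passes to regular expansions. So (b) implies (a), by Theorem \ref{thm:can}. Canonical extensions are complete, so (a) implies (c). By Theorem \ref{thm:incomplete} and Lemma \ref{lem:degree}(1), (c) implies (d). Therefore (a) implies (d), and then also (b), by Proposition \ref{prop:nec}. In the distributive case, (d) implies (b) by Lemmas \ref{lem:degree}(2) and \ref{lem:cont}.

Finally, assume (b), and hence (d). By Lemmas \ref{lem:cont}(2) and \ref{lem:res}, for each inductive inequality there is an $n$ for which all $A^\delta$ with $A\in\V$ satisfy the hypotheses of Theorem \ref{thm:elem}.
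\end{proof}

\begin{remark}
Fresh connectives cannot be omitted from (a) and (c). In the variety of S5-algebras, $+\Box$ is not $n$-additive for any $n$. Yet every proper subvariety is generated by a finite algebra \cite{Sc}, so every inequality in the original signature is canonical over this variety.
\end{remark}

\subsection{The non-distributive case}
On a distributive base, a node may be a Skeleton node exactly when it satisfies one identity from the list $(K_1),(K_2),\dots$. We show that no list of identities can play this role on arbitrary lattices. Let $\V_2$ be the variety of lattices with a unary monotone operation $f$ of degree at most $2$. By Lemma \ref{lem:cont}, $f^\sigma$ is continuous throughout $\V_2$.

\begin{prop}\label{prop:nolist}
Every finite set of identities of $\V_2$ holds in some algebra in which $f^\sigma$ is not continuous. In particular, (d) does not imply (a) in general.
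\end{prop}
\begin{proof}
The variety $\V_2$ is axiomatized by the inequalities
\begin{equation}\tag{$D_m$}
f\Big(\Big(\bigvee_{j\leq m}y_j\Big)\wedge\bigwedge_{j\leq m}\bigvee_{l\leq m}z_{jl}\Big)\leq\bigvee_{j,l\leq m}f(y_j\vee z_{jl}),
\end{equation}
each of which implies the earlier ones. So any finite set of its identities follows from a single $(D_m)$.

Consider the graph on the nonempty finite subsets of $\mathbb N$ in which disjoint sets are adjacent. Let $L$ be the lattice, under inclusion, of the $m$-colourable sets of vertices together with the set $\top$ of all vertices. Meets are intersections. Put $f(X)=\bot$ if $X$ is independent, and $f(X)=\top$ otherwise.

To verify $(D_m)$, suppose that its right-hand side is $\bot$. Then all $y_j$ and $z_{jl}$ are independent, so the joins on the left are unions. Take two vertices in the argument of $f$ on the left. The first lies in some $y_j$, and the second in some $z_{jl}$ with the same $j$. So they are not adjacent, and the left-hand side is $\bot$.

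Let $e_i$ be the independent set of all vertices containing $i$, and put $k_s=\bigwedge_{i\geq s}e_i$ in $L^\delta$. The $k_s$ increase, and $f^\sigma(k_s)=\bot$. Let $o$ be open and above all $k_s$. For each $s$, compactness gives $s'\geq s$ with $e_s\cap\dots\cap e_{s'}\leq o$, and this set contains the vertex $\{s,\dots,s'\}$. We can choose $m+1$ pairwise disjoint intervals of this kind. The join of the corresponding sets is not $m$-colourable, so $o=\top$. Hence $\bigvee_sk_s=\top$, while $f^\sigma(\top)=\top$.

For the last claim, note that $2$-additivity is an identity of $\V_2$.
\end{proof}
We leave open whether (c) implies (b) for non-distributive varieties.

\section{Applications to Lemmon's axioms and other modalities}
Take a Boolean base and a monotone box satisfying \eqref{eq:SJ}, without necessitation. Its dual $\Diamond$ is $n$-additive, so $+\Diamond$ may be a Skeleton node. Lemmon's axioms (2), (4) and (5), studied in \cite{PSZ} for $n=1$, are then equivalent to the inductive inequalities below. Their correspondents on discrete Kripke $n$-frames are obtained by substituting the minimal valuations $\{w\}$, $\bigcup_vE_v$ and $E$, respectively.

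\begin{center}
\begin{tabular}{|l|l|}
\hline
\textbf{Axiom}&\textbf{Frame condition}\\ \hline
$p\leq\Diamond p$& for each $w$, $wRE$ for some $E\subseteq\{w\}$\\ \hline
$\Diamond\Diamond p\leq\Diamond p$& if $wRE$ and $vRE_v$ for all $v\in E$, then $wRE'$ for some $E'\subseteq\bigcup_vE_v$\\ \hline
$\Diamond p\wedge\Diamond\neg\Diamond p\leq\bot$& if $wRE$ and $wRE'$, then $vRE''$ for some $v\in E'$ and $E''\subseteq E$\\ \hline
\end{tabular}
\end{center}

By Corollary \ref{cor:kripke}, every combination of these axioms is strongly complete for the corresponding elementary class, for every $n$. The corollary also covers axioms with genuine dependencies between the variables. For instance, if $\Box_1$ is a regular box, then the following variant of an example from \cite{GV} is elementary and canonical:
\[\Diamond\Diamond\big(p\wedge\Box_1(\Diamond p\to\Box_1q)\big)\leq\Diamond\Box_1\Box_1q.\]

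Theorem \ref{thm:main} also marks the limits of such results. The graded diamond ``at least $n$ successors'' is $n$-additive, so it may be a Skeleton node. For $n\geq2$, neither its dual box nor the box of \eqref{eq:SJ} is multiplicative, so neither can be a PIA entry. The modality ``at least half of the finitely many successors'' is not $n$-additive for any $n$, so it cannot be a Skeleton node. In each of the negative cases, Theorem \ref{thm:incomplete} provides a finite consistent set of would-be inductive axioms with no nontrivial complete model, and so with no Kripke or neighbourhood frame.

\end{document}
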